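# One-error text indexing in linear space and optimal time

Claude

*Autonomous unpublished manuscript*

**Abstract.** A text of length $n$ over any polynomially bounded integer alphabet has an index of $O(n)$ words that reports all occurrences of a length-$m$ pattern with at most one edit error in $O(m+occ)$ worst-case time. The smallest previous index with this query time used $O(n\log^\varepsilon n)$ words. The fastest previous linear-space index needed $O(m+\log n\log\log n+occ)$ time, even for one mismatch. The result answers a question of Belazzougui.

## 1. Introduction

We want to preprocess a text $T$ so that, given a pattern $q$ of length $m$, we can report all $occ$ fragments of $T$ at edit distance at most 1 from $q$. A fragment is given by its start and its length. Reporting only the starts changes $occ$ by a factor of at most 3. The model is the word RAM with $\Theta(\log n)$-bit words.

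The best known worst-case bounds for general alphabets are as follows.

| Source | Space (words) | Query time | Error |
|---|---|---|---|
| Buchsbaum, Goodrich, Westbrook [7] | $O(n\log n)$ | $O(m\log\log n+occ)$ | edit |
| Cole, Gottlieb, Lewenstein [9] | $O(n\log n)$ | $O(m+\log n\log\log n+occ)$ | edit |
| Belazzougui [2] | $O(n\log^\varepsilon n)$ | $O(m+occ)$ | edit |
| Kociumaka, Radoszewski [14] | $O(n)$ | $O(m+\log n\log\log n+occ)$ | mismatch |
| **This paper** | $O(n)$ | $O(m+occ)$ | edit or mismatch |

Chan et al. [8] had earlier obtained the bounds in the fourth row for constant alphabets. Bibbens, Borevitz and McCauley [6] recently gave linear-space indexes for $k$ mismatches; for $k=1$ their queries are slower than those of [14]. Belazzougui [2, Conclusion] asked whether his factor $\log^\varepsilon n$ is inherent. It is not.

**Theorem 1.** Every text of length $n$ over $\{1,\dots,\sigma\}$, with $\sigma=n^{O(1)}$, has an index of $O(n\log n)$ bits with the following property. Given a pattern of length $m$, the index reports the $occ$ fragments at edit distance at most 1 from it, each once, in $O(m+occ)$ worst-case time. The same holds for Hamming distance. Queries are deterministic and always correct, and the index can be built in expected polynomial time.

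These are the space and query bounds of a suffix tree for exact matching. For $\sigma=n^{\Omega(1)}$ both are optimal. The time is that needed to read the pattern and write the output. The space is needed because the index determines the text: the length-1 answers to the query $cc$ are the occurrences of the letter $c$. For constant alphabets, [2] also gives indexes of $o(n\log n)$ bits, which we do not improve.

**Approach.** In [2], each suffix is entered into about $\log n$ substitution lists, and constant-time search in a list costs $\log^\varepsilon n$ bits per entry. In [8, 14], the search structures cost $O(1)$ bits per entry, but each search takes $O(\log\log n)$ time.

We use one slow search for a whole block of $G\approx\log\log n$ error positions. We then search for the individual positions *relative to its result*. Suppose a block of $\ell$ letters carries $H$ bits of information about a suffix. On average, a constant-time relative search then costs $O(H^{2/3})$ bits per position. If $H>\ell^3$, all $\ell$ positions together cost $O(H)$ bits. The values $H$ sum to at most $\log n$ along each suffix, so this is affordable.

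If $H\le \ell^3$, a relative search with $O(1)$ bits per entry takes only $O(\log \ell)$ time. We can therefore repeat the construction with exponentially shorter blocks. After one repetition, the remaining possibilities fit in a bit mask.

**Credit.** From [2] we take substitution lists, their fingerprint-based search, and the coding of letters by frequency rank. Omitting heavy branches comes from [9]. Storing lists implicitly and searching them through samples comes from [8, 14]. Other borrowed ideas are credited where they are used.

## 2. Preliminaries

Logarithms are binary, and $n$ exceeds a suitable absolute constant. Put
$$g=\lceil\log\log\log n\rceil,\qquad G=g\left\lceil \frac{\log\log n}{g}\right\rceil,\qquad M=2^{g^3}.$$
Then $g\mid G$, $G=\Theta(\log\log n)$, $\log G=O(g)$ and $M=\log^{o(1)}n$.

Besides suffix trees, we use the following standard static structures. All keys have $O(\log n)$ bits, and all query times are worst-case.

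- Dictionaries with $O(1)$ words per key and $O(1)$ query time [10].
- Minimal perfect hash functions on $K$ keys, with $O(K+\log\log n)$ bits and $O(1)$ evaluation time [12].
- Bit vectors with $O(1)$-time rank and select, in a linear number of bits [15].
- Predecessor structures with $O(1)$ words per key and $O(\log\log n)$ query time [16].

### 2.1 The text

We append a unique sentinel letter to $T$, write $n$ for the new length, and read $T$ cyclically. Positions start at 0. Until Section 6, occurrences are cyclic occurrences.

We store $T$, its suffix array $SA$, the inverse $ISA$, and the suffix tree with suffix links and a dictionary of its edges. For a string $s$, let $I(s)$ be the interval of ranks $ISA[x]$ of its occurrences $x$. Let $lo(s)$ be the left end of $I(s)$, and let $w(s)=|I(s)|$. Define
$$\rho_D(x)=ISA[(x+D)\bmod n].$$
We will use the following basic property.

> **(O)** The occurrences of $s$, sorted by $\rho_{|s|}$, are $SA[lo(s)],\,SA[lo(s)+1],\dots$

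### 2.2 Extensions

An *$\ell$-extension* of $u$ is a string $z$ of length $\ell$ with $w(uz)>0$. Number the $\ell$-extensions of $u$ as $1,2,\dots$ in order of non-increasing $w(uz)$. This number is the *code* of $z$. Put
$$H(z\mid u)=\log\frac{w(u)}{w(uz)}.$$
Since $\sum_z w(uz)=w(u)$, we have $\sum_z2^{-H(z|u)}=1$, and the code of $z$ is at most $2^{H(z|u)}$.

The extension with code 1 is *heavy*. The others are *light*, and they satisfy $H(z\mid u)\ge1$. A light $\ell$-extension is *common* if $H(z\mid u)\le\ell^3$, and *rare* otherwise.

Whenever $uz_1\cdots z_t$ occurs, telescoping gives
$$\sum_{j=1}^t H(z_j\mid uz_1\cdots z_{j-1})=H(z_1\cdots z_t\mid u)\le\log n. \tag{1}$$

Fix $\ell\in\{1,g,G\}$. The occurring strings of length divisible by $\ell$ form a tree. Each level has at most $n$ nodes, and each node has a child. Hence the branching nodes have fewer than $2n$ children in total. Every branching node has length less than $n$.

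For each branching node $u$, we store the intervals $I(uz)$ in order of code, in a dictionary under the key $(\ell,|u|,lo(u))$. A non-branching $u$ has a single extension, with $I(uz)=I(u)$. These tables take $O(n)$ words.

We can now *decode* in $O(1)$ time: from $\ell$, $|u|$, $I(u)$ and the code of $z$, we obtain $I(uz)$. This also gives an occurrence of $uz$, from which any of its letters can be read.

### 2.3 Templates

A *template* is a string $\tau=u*^\ell v$, where $*$ is a new symbol and $\ell\ge0$. Its *hole* is the run of stars. We use Karp–Rabin fingerprints [13],
$$\varphi(\tau)=\sum_j\tau[j]\,r^j \bmod p,$$
where $*$ has value 0 and all letters have positive values.

Only $O(n^4)$ templates have length at most $2n$ and a hole that can be filled to give an occurring string. Every template we store is of this kind. Take a prime $p=n^{O(1)}$ larger than $n^{10}$ and than all letters. Two distinct such templates of equal length collide for at most $2n$ values of $r$. So most nonzero values of $r$ produce no collision, and we fix one of them.

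We store prefix fingerprints of $TTT$ and the powers $r^{\pm j}$ for $j\le3n$. After $O(m)$ preprocessing of $q$, we can compute in $O(1)$ time the fingerprint of any template formed from a hole and $O(1)$ fragments of $T$ or $q$.

We also store a dictionary $\mathcal D$. It maps $(|uy|,\varphi(uy))$ to $I(uy)$ whenever $G$ divides $|u|$ and $y$ is a light $G$-extension of $u$. It has fewer than $2n$ entries.

### 2.4 Records

The index contains too many small objects to give each a pointer. We store them as *records*: nonempty bit strings associated with distinct $O(\log n)$-bit keys.

Build one minimal perfect hash function on all keys. Concatenate the records in hash order, mark their boundaries in a second bit vector, and support rank and select on both vectors. The space is proportional to the total length of the records, plus $o(n)$ bits. Given a key, we can find its record, read a word of it, or perform rank or select on it in $O(1)$ time.

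The keys themselves are not stored, so an absent key returns arbitrary data. Any computation that might use such data is run with a step limit equal to its worst-case time on valid data. It is abandoned if it exceeds this limit or attempts an invalid operation, such as an out-of-range access. All results will be verified before they are reported.

## 3. Searching a subset without storing it

For a set $V$ of integers, let $\operatorname{rank}_V(t)=|\{v\in V:v<t\}|$. Part (a) below is a sampled version of Willard's search [16]. Part (b) is a variant of known range-emptiness indexes [1, 3, 4, 11]. We give a proof because we need the bounds for very small sets too, with no additive overhead per set.

**Lemma 2.** Let $V\subseteq[0,U)$, where $U\le n$ and $N=|V|\ge1$, and put $h=\lceil\log(U/N)\rceil+2$. Assume that $U$ and $N$ are known at query time.

(a) With records of total length $O(N)$, we can compute $\lfloor\operatorname{rank}_V(t)/h^2\rfloor$ in $O(\log h)$ time.

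(b) With records of total length $O(Nh^{2/3})$, we can do the following in $O(1)$ time. Given $[a,b]\subseteq[0,U)$ that meets $V$, we produce $O(1)$ integers, one of which is the rank of an element of $V\cap[a,b]$.

*Proof.* For $t\ge U$ the rank is $N$, so we only consider ranks of $t<U$.

Cover $[0,U)$ by aligned *buckets* of length $2^h$. There are at most $N$ of them. Store in unary the number of elements of $V$ in each bucket, using $O(N)$ bits. This gives the rank of any bucket boundary, and the bucket of the element of any given rank, in $O(1)$ time. In this proof, a *dyadic interval* is an interval $[j2^i,(j+1)2^i)$ whose *height* $i$ lies between 0 and $h$.

(a) Call every $h^2$-th element of $V$ a *sample*. There are $\lfloor N/h^2\rfloor$ samples, and the required value is the number $\kappa(t)$ of samples smaller than $t$.

Store the low $h$ bits of each sample. Any sample can then be recovered from its number in $O(1)$ time. For each dyadic interval containing a sample, store the numbers of its first and last samples, relative to the bucket. Altogether this costs $O(h^2)$ bits per sample.

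We can test exactly whether a dyadic interval $X$ contains a sample. Look up its record, recover the sample that it claims is first, and check whether that sample lies in $X$. Binary search on the height therefore finds, in $O(\log h)$ time, the smallest dyadic interval $X(t)$ that contains both $t$ and a sample, or shows that there is none.

Given this outcome, $\kappa(t)$ takes $O(1)$ time to compute:

- If $X(t)$ does not exist, the bucket of $t$ has no sample, and the bucket counts give $\kappa(t)$.
- If $X(t)=\{t\}$, its record gives the number of the sample $t$.
- Otherwise all samples of $X(t)$ lie in the half that does not contain $t$. So the first or the last of them is adjacent to $t$ among all samples, and the record gives $\kappa(t)$.

(b) Store the structure of (a). By the preceding argument, $\operatorname{rank}_V(t)$ can be computed in $O(1)$ time from $t$ and $O(\log h)$ bits of *advice*. The advice consists of the outcome of the binary search and the value $\operatorname{rank}_V(t)\bmod h^2$.

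Group the dyadic intervals that meet $V$ according to their intersection with $V$. These intersections form a laminar family, so there are fewer than $2N$ groups. Each group is a nested chain with consecutive heights.

Let $s=\lceil\sqrt h\rceil$. In each chain, mark the $s$ largest intervals and all intervals whose height is divisible by $s$. For each marked interval $[t,t')$, store the advice for $t$ and $t'$. This takes $O(N\sqrt h\log h)=O(Nh^{2/3})$ bits.

Let $X$ be a dyadic interval that meets $V$. If $X$ is unmarked, its next $s$ ancestors lie in its chain. In that case its lowest ancestor of height divisible by $s$ is marked and has the same intersection with $V$. We try the records of both $X$ and this ancestor, if it exists. This gives $O(1)$ candidates that include the ranks of the first and last elements of $V\cap X$.

Now consider the query $[a,b]$.

- If $a$ and $b$ lie in different buckets, let $t$ be the start of the bucket of $b$. One of the elements of rank $\operatorname{rank}_V(t)-1$ and $\operatorname{rank}_V(t)$ lies in $[a,b]$.
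- If $a=b$, use $X=\{a\}$.
- Otherwise let $X_0\ni a$ and $X_1\ni b$ be the halves of the smallest dyadic interval containing $[a,b]$. Either the last element of $V\cap X_0$ or the first element of $V\cap X_1$ exists and lies in $[a,b]$. Return the candidates for both. ∎

## 4. The index

### 4.1 Lists

A *list* $L$ is specified by a template $\tau=u*^\ell v$ and a set of *fillings* $z$ for which $uzv$ occurs. Its entries are all occurrences of these strings $uzv$, sorted by $\rho_{|\tau|}$. If $\ell=0$, its entries are all occurrences of $\tau$.

For each length $D$, the *root list* consists of all $n$ positions sorted by $\rho_D$. It is not stored, since the index of $x$ in it is $\rho_D(x)$. Every other list has a *parent*, of which it is a subsequence. We create all nonempty lists of the following five kinds.

**A-lists.** The template is $u*^G$, where $G$ divides $|u|$. The fillings are the light $G$-extensions of $u$. The parent is the root list.

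**B-lists.** Take an A-list with template $u*^G$. Take strings $y',y''$ such that $g$ divides $|y'|$ and $|y'|+g+|y''|=G$. The template is $uy'*^gy''$. The fillings are the light $g$-extensions $z$ of $uy'$ for which $y'zy''$ is a *common* $G$-extension of $u$. The parent is the A-list.

**C-lists.** Take an A- or B-list $P$ with template $u*^\ell v$. Take strings $z',z''$ with $|z'|+1+|z''|=\ell$. The template is $uz'*z''v$. The fillings are the letters $c$ for which $z'cz''$ is both a filling of $P$ and a *rare* $\ell$-extension of $u$. The parent is $P$.

**E-lists** (exact). Take an A-list with template $u*^G$ and one of its fillings $y$. The template is $uy$. The parent is the A-list.

**S-lists** (short). For each occurring $u$ with $|u|<2G$ there are two lists. One has template $u$. The other has template $u*$, with all 1-extensions of $u$ as fillings. Their parents are root lists.

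The *name* of a list consists of its kind, the kind of its parent, $|\tau|$ and $\varphi(\tau)$. Distinct lists have distinct names. The key of every record belonging to a list contains the name of that list. Each list has a record holding its length. The entries themselves are not stored.

For a list with template $u*^\ell v$ and $\ell\ge1$, let $z_x$ be the filling of entry $x$, and define
$$\operatorname{cost}(L)=\sum_{x\in L}\bigl(1+H(z_x\mid u)\bigr).$$
For $\ell=0$, put $\operatorname{cost}(L)=|L|$.

**Lemma 3.** The total cost of all lists is $O(n\log n)$.

*Proof.* Fix a text position $x$. For each starting position of the hole, $x$ belongs to at most one A-list and at most one B-list. Its fillings there are light, so $1+H\le2H$. By (1), $x$ contributes at most $2\log n$ to the A-lists and at most $2\log n$ to the B-lists.

An entry of an A- or B-list with rare filling $z$ belongs to exactly $\ell$ of that list's C-children. By (1), its total contribution to them is $\ell+H(z\mid u)\le2H(z\mid u)$. Other entries belong to no C-child.

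The E-lists partition the A-lists. Finally, by (1), $x$ contributes at most $4G+\log n$ to the S-lists. ∎

### 4.2 Recovering entries

The next lemma is an entropy-bounded form of partial rank queries (compare [5]).

**Lemma 4.** A list $L$ with template $\tau=u*^\ell v$, $\ell\geq1$, can be represented by records of total length $O(\operatorname{cost}(L))$ so that its $k$-th entry is computable in $O(1)$ time from its name, $|u|$ and $I(u)$.

*Proof.* Store the code of the filling of each entry, as an $\ell$-extension of $u$.

For each filling $z$, let $\lambda_z=\lceil w(u)/w(uz)\rceil$ and cut the index range of $L$ into chunks of length $\lambda_z$. In a record keyed by the code of $z$, store in unary how many entries of each chunk have filling $z$. Since $\sum_z1/\lambda_z\le1$, these records have total length $O(|L|)$.

For each entry with filling $z$, also store the number of earlier entries in its chunk that have filling $z$. This number and the code are both at most $\lambda_z$, so they take $O(1+H(z\mid u))$ bits.

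Given $k$, read and decode the code. This yields $I(uz)$, $\lambda_z$ and $\varphi(uz)$. The stored counts then give the number $j$ of entries before index $k$ that have filling $z$. By (O), the answer is $SA[lo(uzv)+j]$.

If $v$ is empty, we already know $lo(uzv)$. Otherwise $L$ is a B- or C-list, so $uzv$ is in $\mathcal D$. We look it up using $\varphi(uzv)=\varphi(\tau)+\varphi(uz)-\varphi(u)$. ∎

By (O), a list without a hole is an interval of $SA$. For an E-list, $\mathcal D$ supplies this interval. In every other list that a query uses, $u$ will be a prefix of the pattern, so $I(u)$ will be known.

### 4.3 Searching lists

Let $J=[\alpha,\alpha')$ be an interval of ranks, and let $L$ have a template of length $D$. The *$J$-slice* of $L$ is the index interval $[a,b)$, where $a$ and $b$ count the entries with $\rho_D<\alpha$ and $\rho_D<\alpha'$ respectively. It contains exactly the entries with $\rho_D\in J$. The $J$-slice of a root list is $J$.

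For a list $L$ with parent $P$, let $V_L\subseteq[0,|P|)$ be the set of indices in $P$ of the entries of $L$. Put $h(L)=\lceil\log(|P|/|L|)\rceil+2$. We store:

- the structure of Lemma 2(a) for $V_L$, if $L$ is an A- or B-list;
- the structure of Lemma 2(b) for $V_L$, if $L$ is a C-, E- or S-list;
- a bit vector marking the starts of maximal runs of equal fillings, if the hole of $L$ has length 1.

**Lemma 5.** These structures take $O(n\log n)$ bits in total.

*Proof.* The first and third items take $O(1)$ bits per entry, so Lemma 3 covers them. The S-lists have $4Gn$ entries, so the second item takes $O(nG\log^{2/3}n)$ bits for them.

It remains to bound the second item for the C- and E-children of an A- or B-list $P$, with template $u*^\ell v$. Let $f_z$ be the number of entries of $P$ with filling $z$, and put $\eta_z=3+\log(|P|/f_z)$. Since $\sum_z2^{-H(z|u)}\le1$, Gibbs' inequality gives
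$$\sum_z f_z\eta_z\le3|P|+\sum_zf_zH(z\mid u)\le3\operatorname{cost}(P).\tag{2}$$

A child $L$ that contains one entry with filling $z$ contains all $f_z$ of them. Hence $h(L)\le\eta_z$. Charge $O(h(L)^{2/3})$ bits to each entry of $L$.

An entry with filling $z$ lies in at most one E-child, where it is charged $O(\eta_z)$. If $z$ is rare, the entry also lies in $\ell$ C-children. Up to a constant factor, its total charge there is at most
$$\ell\,\eta_z^{2/3}\le H(z\mid u)^{1/3}\,\eta_z^{2/3}\le H(z\mid u)+\eta_z.$$
By (2), the charges to the entries of $P$ sum to $O(\operatorname{cost}(P))$. Lemma 3 completes the proof. ∎

*Constant delay* will mean $O(1)$ time before the first output, between outputs, and after the last output.

**Lemma 6.** Suppose that the list $L$ exists and that the $J$-slice of its parent is known.

(a) The $J$-slice of $L$ can be computed in $O(G)$ time if $L$ is an A-list, and in $O(g)$ time if $L$ is a B-list.

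(b) If $L$ is a C-, E- or S-list, its $J$-slice can be enumerated with constant delay. If the hole has length 1, this remains true when entries with a specified filling must be omitted.

*Proof.* Let the parent's slice be $[a,b)$. The slice of $L$ is then $[\operatorname{rank}_{V_L}(a),\operatorname{rank}_{V_L}(b))$.

(a) Lemma 2(a) locates each endpoint to within $h(L)^2$. We finish by binary search, recovering entries with Lemma 4 and comparing their $\rho_D$-values with the endpoints of $J$. This takes $O(\log h(L))$ time.

For an A-list, $h(L)\le\log n+3$. A B-list contains all occurrences of some string $uy$, where $u*^G$ is the template of its parent $P$ and $y$ is common. Therefore
$$|P|/|L|\le w(u)/w(uy)\le2^{G^3},$$
and $\log h(L)=O(\log G)=O(g)$.

(b) If $a=b$, stop. Otherwise apply Lemma 2(b) to $[a,b-1]$. Test each candidate by recovering its entry $x$ and checking whether $\rho_D(x)\in J$. If no candidate passes, the slice is empty. Otherwise walk left and right from a successful candidate until leaving the slice.

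To omit a filling, jump over each maximal run of it using the bit vector. Each jump lands on a wanted entry or outside the slice. ∎

### 4.4 Masks for common $g$-extensions

Common $g$-extensions have codes at most $M$. A set of such codes is represented by an $M$-bit mask, which fits in a word.

Let $g$ divide $|u|$, and let $|z'|+1+|z''|=g$. The *match mask* of the template $uz'*z''$ is the set of codes of the common $g$-extensions of $u$ that have the form $z'cz''$. We store every nonempty match mask as a record, keyed by the length and fingerprint of its template. By Section 2.2 there are fewer than $2ng$ of them. They take $O(ngM)=o(n\log n)$ bits.

**Lemma 7.** For a B-list $L$, records of total length $O(\operatorname{cost}(L))$ suffice to compute, in $O(1)$ time, the set of codes at most $M$ that appear in any given index interval. All lists share one table of $o(n)$ bits.

*Proof.* Concatenate the Elias gamma encodings of the entries' codes, and mark their starts in a second bit vector. Both strings have length $O(\operatorname{cost}(L))$.

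Cut them into pieces of $\beta=\lfloor\sqrt{\log n}\rfloor$ bits, and let $K$ be the number of complete pieces. The mask of a piece is the set of codes at most $M$ whose encoding starts in that piece. Form groups of $\lceil\log n\rceil$ consecutive pieces. As in a standard two-level sparse table, store the union of the masks for:

- every run of $2^j$ consecutive pieces, for all $j$ with $2^j\le\lceil\log n\rceil$;
- every run of $2^j$ consecutive complete groups, for all $j$.

This gives $O(K\log\log n)$ masks. They take $O(KM\log\log n)=O(K\beta)$ bits. Any run of complete pieces is a union of $O(1)$ stored runs, which may overlap.

Using select, convert the query interval into a bit interval. This consists of a run of complete pieces and at most two fragments shorter than $\beta$. The encoding of a code at most $M$ has at most $\beta$ bits. So the mask of a fragment is determined by its start markers and the $2\beta$ encoding bits from its beginning. A table with $2^{O(\beta)}$ entries supplies this mask. ∎

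### 4.5 Searching below a heavy extension

**Lemma 8.** With $O(n)$ additional words we can do the following. Given $D=|s|$, $I(s)$ and $J$, we find the subinterval of $I(s)$ formed by the occurrences $x$ with $\rho_D(x)\in J$. The time is $O(\log n)$ in general, and $O(\log\log n)$ if $D\le\log^2n$.

*Proof.* By (O), binary search gives the first bound.

For each $D\le\log^2n$, the pairs $\bigl(lo(T[x..x+D)),\,\rho_D(x)\bigr)$ increase lexicographically as $x$ runs through $SA$. Store every $\lceil\log^2n\rceil$-th pair, with its index, in a predecessor structure. Over all $D$ this takes $O(n)$ words. A predecessor query locates each endpoint to within $\lceil\log^2n\rceil$ positions. Binary search inside $I(s)$ then finds it exactly. ∎

This completes the index. By Section 2, Lemmas 3–5, 7 and 8, and the count of match masks, it occupies $O(n\log n)$ bits. Every component can be built directly from its definition in expected polynomial time. Randomness is needed only to find the fingerprint and hash functions, and their validity can be checked.

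## 5. Queries

Assume $2\le m\le n$. In $O(m)$ time we compute the prefix fingerprints of $q$ and all intervals $I(q[0..i))$ and $I(q[i..m))$. The intervals come from a suffix tree descent and the standard matching-statistics traversal with suffix links. We skip any search for which a required interval is empty.

Let $e\in\{-1,0,1\}$ and $0\le i<\min(m,m+e)$. Call a letter $c$ *allowed* for $(e,i)$ if $c\ne q[i]$ and, when $e=-1$, also $c=q[i+1]$. Let $\operatorname{Occ}(e,i)$ be the set of occurrences of the strings
$$q[0..i)\;c\;q[i+1-e..m),\qquad c\text{ allowed}.$$
These strings have length $m+e$. They arise from a deletion, a substitution or an insertion, for $e=-1,0,1$ respectively. Each first differs from $q$ at position $i$. So for fixed $e$, the sets $\operatorname{Occ}(e,i)$ are disjoint.

Membership can be tested exactly in $O(1)$ time. Indeed, $x\in\operatorname{Occ}(e,i)$ if and only if
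$$ISA[x]\in I(q[0..i)),\qquad T[x+i]\text{ is allowed},\qquad \rho_{i+1}(x)\in I(q[i+1-e..m)).\tag{3}$$

**Proposition 9.** Fix $e$. In time $O(m)$ plus the size of the output, the index reports

- all sets $\operatorname{Occ}(e,i)$, if $m\le2G$;
- all sets $\operatorname{Occ}(e,i)$ with $i<m-G$, if $m>2G$.

*Proof.* **Short patterns.** Let $m\le2G$, and consider each $i$ for which $q[0..i)$ occurs. Both S-lists of this prefix exist.

For $e\in\{0,1\}$, enumerate the $I(q[i+1-e..m))$-slice of the S-list $q[0..i)*$, omitting the filling $q[i]$. For $e=-1$ and $q[i+1]\ne q[i]$, enumerate the $I(q[i+1..m))$-slice of the S-list $q[0..i)$. Lemma 6(b) gives the time bound.

**Long patterns: setup.** Let $m>2G$. Consider each block $[d,D)$ such that $G\mid d$, $D=d+G<m$, and $u=q[0..d)$ occurs. These blocks cover every $i<m-G$ for which $\operatorname{Occ}(e,i)$ is nonempty. Put
$$J=I(q[D-e..m)),\qquad Q(a,b)=q[0..a)\,*^{b-a}\,q[b-e..D-e)\quad(d\le a<b\le D).$$
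Each template $Q(a,b)$ has length $D$, and its fingerprint takes $O(1)$ time to compute.

For $i\in[d,D)$, we have $x\in\operatorname{Occ}(e,i)$ exactly when $\rho_D(x)\in J$ and $T[x..x+D)$ equals $Q(i,i+1)$ filled with an allowed letter.

For each block we perform three setup steps.

1. Compute the $J$-slice of the A-list $Q(d,D)$.
2. For each multiple $d'$ of $g$ in $[d,D)$, compute the $J$-slice of the B-list $Q(d',d'+g)$.
3. Read the heavy $G$-extension $\hat y$ of $u$. If $\hat y\ne q[d..D)$, use Lemma 8 to find the interval of occurrences of $u\hat y$ with $\rho_D\in J$.

A list named in step 1 or 2 may not exist. The step limit then applies, and the result is arbitrary. If the list exists, so does its parent, and the result is correct.

By Lemma 6(a), the setup takes $O(G+(G/g)\,g)=O(G)$ time per block, apart from the calls to Lemma 8. If $m\le\log^2n$, each such call also takes $O(G)$ time.

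Suppose instead that $m>\log^2n$. A call is made only when $q[d..D)$ is not the heavy extension of $u$. In that case $w(q[0..D))\le w(u)/2$. So there are at most $\log n+1$ calls, and they take $O(\log^2n)=O(m)$ time. In both cases the entire setup takes $O(m)$ time.

**Long patterns: enumeration.** Fix $i<m-G$ in the block. Let $d'=g\lfloor i/g\rfloor$ and $u'=q[0..d')$. Write $A$ and $B$ for the lists $Q(d,D)$ and $Q(d',d'+g)$.

Let $\operatorname{Exact}(c)$ be the following procedure. It applies Lemma 6(b) to the E-list whose template is $Q(i,i+1)$ filled with $c$, using the slice of $A$. If that list exists and $c$ is allowed, the procedure enumerates exactly those $x\in\operatorname{Occ}(e,i)$ with $T[x+i]=c$.

Classify each $x\in\operatorname{Occ}(e,i)$ by two strings: the $G$-extension $y=T[x+d..x+D)$ of $u$, and the $g$-extension $z=T[x+d'..x+d'+g)$ of $u'$. For $e\in\{0,1\}$ we run five procedures, one for each of the following exhaustive cases.

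1. *$y$ is heavy.* Output the occurrences found in setup step 3. That search was performed, because $y$ differs from $q[d..D)$ at the letter corresponding to $q[i]$.

2. *$y$ is rare.* Then $x$ belongs to the C-child of $A$ with template $Q(i,i+1)$. Enumerate its $J$-slice, omitting the filling $q[i]$.

3. *$y$ is common and $z$ is heavy.* Decode the heavy $g$-extension $\hat z$ of $u'$. Read $c=(u'\hat z)[i]$ and run $\operatorname{Exact}(c)$.

4. *$y$ is common and $z$ is rare.* Then $x$ belongs to $B$, and to its C-child with template $Q(i,i+1)$. Enumerate the $J$-slice of that child, omitting the filling $q[i]$.

5. *$y$ and $z$ are both common.* Then $x$ belongs to $B$. Use Lemma 7 to obtain the mask of the $J$-slice of $B$. Intersect it with the match mask of $q[0..i)*q[i+1-e..d'+g-e)$. For each remaining code, decode it to an extension $\tilde z$ of $u'$ and read $c=(u'\tilde z)[i]$. Run $\operatorname{Exact}(c)$ unless $c=q[i]$.

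In procedure 5, the set bits are listed by table lookup. Distinct codes give distinct letters, so at most one code is skipped. Every other code is witnessed by an entry of the slice of $B$. That entry lies in $\operatorname{Occ}(e,i)$ and in the corresponding E-list. Thus every call to $\operatorname{Exact}$ produces an output.

For $e=-1$, the only possible allowed letter is $q[i+1]$, so two procedures suffice. We use procedure 1 for the case that $y$ is heavy, and $\operatorname{Exact}(q[i+1])$ for the case that $y$ is light.

By the definitions of the lists and by Lemma 6, each procedure has the following property.

> **(P)** If some element of $\operatorname{Occ}(e,i)$ falls under the procedure's case, then all lists and match masks that the procedure uses exist. It then outputs distinct elements of $\operatorname{Occ}(e,i)$ with constant delay, including all elements that fall under its case.

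A procedure whose case is empty may work on arbitrary data. We therefore stop a procedure as soon as it exceeds its constant delay bound, attempts an invalid operation, proposes a position that fails (3), or repeats one of its own outputs. Repetitions are detected with an $n$-bit scratch array, which is cleared afterwards by revisiting the outputs.

By (P), a procedure with a nonempty case is never stopped early. So every element of $\operatorname{Occ}(e,i)$ is found. By (3), nothing else is reported. Whatever data it reads, each procedure takes $O(1+|\operatorname{Occ}(e,i)|)$ time. There are at most five procedures for each $i$, and a second scratch array removes duplicates between them. Summing over $i$ proves the proposition. ∎

## 6. Proof of Theorem 1

Build the index of Section 4 for the text and for its reversal. If $m>n$, there is no answer. If $m\le1$, there are $\Omega(n)$ answers and we can scan the text. So assume $2\le m\le n$.

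Fix $e\in\{-1,0,1\}$, and let $s$ be a string of length $m+e$ at edit distance at most 1 from $q$. Let $i$ and $i'$ be the lengths of the longest common prefix and the longest common suffix of $s$ and $q$.

Removing a common prefix does not change edit distance. Hence, if $i<\min(m,m+e)$, the edit can be placed at position $i$, and the occurrences of $s$ belong to $\operatorname{Occ}(e,i)$. The symmetric statement holds for $i'$ in the reversed text.

**Case $m\le2G$.** Proposition 9 covers every $s$ with $i<\min(m,m+e)$. The remaining strings are $q[0..m-1)$ for $e=-1$, the pattern $q$ for $e=0$, and $q$ followed by any letter for $e=1$. One exact search finds their occurrences.

**Case $m>2G$.** Proposition 9 covers every $s$ with $i<m-G$. Applied to the reversed text and pattern, it covers every $s$ with $i'<m-G$.

Suppose that $i,i'\ge m-G$. Since $2(m-G)\ge m+1\ge|s|$, the common prefix and suffix together cover $s$. This forces
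$$s=q[0..m-G)\;q[m-G-e..m).$$
This single string is $q$ itself, or $q$ with one letter deleted or duplicated. One exact search finds its occurrences.

In both cases, we discard fragments that contain the sentinel. For each $e$, each of the two indexes has at most $m+1$ such fragments. Every other fragment found is a correct answer, and it is found $O(1)$ times. A scratch bit array removes the repetitions.

Thus the answers of length $m+e$ are reported in time $O(m)$ plus their number. Taking $e=0$ proves the theorem for Hamming distance. Taking all three values of $e$ proves it for edit distance. The total space is $O(n\log n)$ bits. ∎
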